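\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Simulation of arbitrary U$(N)$ lattice gauge fields with a single component gas at a nearly optimal tunneling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single component atomic gas in an $N$-layer square lattice can simulate every static U$(N)$ gauge field, with arbitrary site-dependent links and masses. Only real nearest-neighbor tunneling and pulses acting within the columns of the lattice are used. An explicit four-step sequence gives the effective tunneling amplitude $t=J/2$, where $J$ is the bare in-plane amplitude. A construction based on a measure-preserving map of $\mathrm{U}(N)\times\mathrm{U}(N)$ raises it above $0.565J$ for every $N$, every field and every lattice size. No high-frequency drive of the columns can guarantee more than $0.655J$. With additional layers the exact limit is $J/C_2$, where $C_2$ is the universal commuting dilation constant. We also find all attainable amplitudes for constant U(2) links, and we make the contact interaction of bosons gauge invariant without lowering $t$.
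\end{abstract}

\maketitle

\section{Introduction}

Neutral atoms in optical lattices can be made to move as if they were coupled to a gauge field \cite{reviews}. In the non-Abelian case every hop must rotate an internal state, and most schemes take this state from the hyperfine structure of the atom \cite{hyperfine}. Kosior and Sacha pointed out that the position of an atom within a unit cell can serve instead \cite{KS}. They worked out one family of U(2) fields with a constant Wilson loop, using diagonal tunneling, lattice shaking and running waves. No construction was given for larger $N$ or for general links. Pseudospins of motional origin have also been used for spin-orbit coupling in superlattices \cite{Li} and proposed for U(2) fields in momentum space \cite{Gadway}.

Local control has widened the possibilities. Site-resolved modulation tunes individual tunneling amplitudes \cite{Nixon}. Kum {\it et al.} obtain arbitrary complex amplitudes on the existing bonds of a lattice from phase pulses, which they optimize for each target with a linear program \cite{Kum}. Roth {\it et al.} compile any unitary on a chain from superlattice pulses \cite{Roth}. The price of averaging over pulses is a reduced amplitude $t$, which sets the energy gaps and the speed of the simulator. The sharpest general results on this reduction that we know come, in a different language, from dilation theory \cite{GS,Thompson,DM}. The half-angle construction of Dhang and Mukherjee \cite{DM} amounts to $t=2J/\pi$ for constant links. For a site-dependent field it requires auxiliary states at every site.

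In the present paper we show that $N$ sites per cell suffice for every U$(N)$ field, and that $t$ can be kept above $86\%$ of the best value that any drive of the cells can guarantee. The main new tool is a random sweep through the lattice which builds suitable local bases one diagonal at a time. To our knowledge the resulting bound is new even for Abelian flux patterns.

\section{Encoding multicomponent particles in a layered lattice}

Let $\Lambda$ be a finite rectangle of the square lattice with sites $r=(m,n)$. Above each site we place a column of $M\ge N$ wells and collect their annihilation operators in a vector $\hat\psi_r$. With $\hbar=1$, time $s$ and $\mu=\hat x,\hat y$, the gas is described by
\be
H_{\rm lab}=-J\sum_{r,\mu}\left(\hat\psi_{r+\mu}^\dagger\hat\psi_r+h.c.\right)+\sum_r\hat\psi_r^\dagger h_r(s)\hat\psi_r .
\label{lab}
\ee
In-plane tunneling is real and uniform, and it does not mix the layers. All control resides in the matrices $h_r(s)$. The target is
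\begin{align}
H={}&-\sum_{r,\mu}\left(t_\mu\hat\Psi_{r+\mu}^\dagger U_\mu(r)\hat\Psi_r+h.c.\right)\nonumber\\
&-\sum_r\hat\Psi_r^\dagger\mathcal{M}_r\hat\Psi_r ,
\label{target}
\end{align}
where $\hat\Psi_r$ has $N$ components, the links $U_\mu(r)\in\mathrm{U}(N)$ are arbitrary, and so are the Hermitian mass matrices $\mathcal{M}_r$.

We store the internal state $\xi\in\mathbb{C}^N$ at site $r$ as the column state $G_r\xi$. The $M\times N$ matrix $G_r$ obeys $G_r^\dagger G_r=1$ and will be called a {\it frame}. Bare tunneling then acts on $\xi$ with the link $G_{r+\mu}^\dagger G_r$. For $M=N$ this is a pure gauge, but its time average need not be. Let the frames run through $K$ steps which take the fractions $w_1,\dots,w_K$ of a period $\tau$, and write $\langle\cdot\rangle$ for the weighted average. We call the amplitudes $t_\mu$ {\it attainable} if on every bond
\be
\langle G_{r+\mu}^\dagger G_r\rangle=\frac{t_\mu}{J}\,U_\mu(r).
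\label{cond}
\ee
Appendix A shows that (\ref{cond}) is necessary and sufficient for (\ref{lab}) to simulate (\ref{target}) in the high-frequency limit, whatever the strength and shape of $h_r(s)$.

The averaged link configurations form a compact convex set. By Carath\'eodory's theorem, any probability distribution of frames can therefore be replaced by finitely many steps. Repeating a sequence with $G_r\to(-1)^{m+n}G_r$ cancels all links, so an attainable amplitude can always be lowered. Our main result concerns $t_x=t_y=t$.

\begin{theorem}
(a) There is a constant $t_*>0.565$ such that $t=t_*J$ is attainable with $M=N$ layers for every $N$, every $\Lambda$ and every $\mathrm{U}(N)$ field. For $t<t_*J$ the number of steps has a bound that depends only on $N$ and $t/J$. For $t=J/2$ four steps suffice.

(b) For each $N$ there is a field for which no $t>(3+\sqrt5)J/8\approx0.6545J$ is attainable on large square lattices, for any $M$.

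(c) If $M$ is allowed to grow with $N$, the supremum of the amplitudes attainable for all $N$, all $\Lambda$ and all fields is exactly $J/C_2$.
\end{theorem}

Here $C_2$ is the least $c$ such that any two contractions can be written as $u=cV^\dagger XV$ and $v=cV^\dagger YV$, with commuting unitaries $X,Y$ and an isometry $V$. It is known that $2/\pi\le1/C_2\le(3+\sqrt5)/8$ \cite{DM,GS}. Part (a) is proved in Sec.~\ref{exp} and Appendix B, and parts (b) and (c) in Appendix C.

\section{Experimental realization}
\label{exp}

A change of frames requires a prescribed unitary in each column. Any element of U$(M)$ is a product of diagonal phases and $M$ rounds of two-site gates, acting alternately on even and odd vertical bonds. Each gate consists of two balanced beam splitters and phase shifts \cite{Clements}. As in Ref.~\cite{Roth}, a beam splitter is realized by opening a vertical tunneling $J_z$ with a superlattice for the time $\pi/(4J_z)$. These pulses are common to all columns. Only the phases, imprinted by potential offsets, depend on the site and the layer. Thus $h_r(s)$ is real and tridiagonal, and neither diagonal nor laser-assisted tunneling is needed.

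Let $M=N$. Define $G^x_r$ and $G^y_r$ by
\be
G^x_{r+\hat x}=G^x_rU_x^\dagger(r),\qquad G^y_{r+\hat y}=G^y_rU_y^\dagger(r),
\ee
starting from the identity on the left and the bottom edge, respectively. Use for equal times the four frames
\be
G^x_r,\quad(-1)^nG^x_r,\quad G^y_r,\quad(-1)^mG^y_r .
\label{four}
\ee
On an $x$ bond the first two steps both give $U_x(r)$ and the last two cancel. On a $y$ bond the roles are exchanged. Hence (\ref{cond}) holds with $t=J/2$. This sequence extends the alternating-tunneling scheme of S{\o}rensen, Demler and Lukin \cite{SDL}, and its spin-orbit versions \cite{GD}, to arbitrary links. The mass term is included by absorbing $e^{i\tau\mathcal{M}_r}$ into the last pulse.

Let $\tau$ be the free evolution time and $\tau_p$ the total pulse time in one cycle. For any sequence obeying (\ref{cond}), the single-particle propagator $\mathcal{U}$ over a cycle satisfies (Appendix A)
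\be
\|\mathcal{U}^kV-Ve^{-ik\tau H}\|\le k\left[\tfrac12(4J+m_0)^2\tau^2+4J\tau_p\right],
\label{error}
\ee
where $V=\bigoplus_rG_r^{(1)}$ contains the frames of the first step and $m_0=\max_r\|\mathcal{M}_r\|$. The bound does not depend on the lattice size or on the links. For a non-interacting Fermi gas at any filling, twice this bound limits the error of the one-body density matrix in operator norm.

Two of the four pulses in (\ref{four}) are only sign changes, so $\tau_p\le\pi N/J_z$ plus the time needed to imprint the phases. The working regime is $\tau_p\ll\tau\ll1/J$, which calls for $J\ll J_z/N$. If in-plane tunneling is frozen during the pulses, the second term in (\ref{error}) disappears and $\tau_p$ is merely dead time.

Bosons also feel the contact interaction $\frac{\gamma}{2}\sum_{r,l}\hat n_{rl}(\hat n_{rl}-1)$, where $l$ labels the layers. It singles out a basis and breaks the local U$(N)$ symmetry. However, (\ref{cond}) is unchanged by $G_r\to\Omega G_r$ if $\Omega\in\mathrm{U}(M)$ is the same in all columns. Cycling $\Omega$ through the finite set given in Appendix E turns the interaction into
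\be
\frac{\gamma}{M+1}\sum_r\hat n_r(\hat n_r-1),\qquad\hat n_r=\hat\Psi_r^\dagger\hat\Psi_r .
\label{hubbard}
\ee
A single component gas thus realizes the U$(N)$-invariant Bose-Hubbard model in any static background, with the same $t$. Related pulse engineering of interactions is known for qudits and for two bosonic modes \cite{interactions}.

\section{Effective tunneling amplitude}

The value $J/2$ is the limit of time sharing. Suppose that in each step some bonds carry exactly their target links and that all other contributions cancel. For a generic field those bonds contain no loop. They therefore number fewer than $|\Lambda|$, out of about $2|\Lambda|$ bonds. To go further, a step must serve many bonds approximately, and the errors must average out as matrices.

We achieve this with random frames. Two neighboring diagonals of the lattice are joined by a zigzag path, along which any field is a pure gauge. Put independent Haar distributed frames on the first diagonal. We construct frames on the second one which are correlated with both of their neighbors and are again independent and Haar distributed. This distribution is invariant under all gauge transformations. The construction can therefore be repeated on the next zigzag, whatever flux lies between the two. Appendix B shows that it gives $t_*>0.565$. As a by-product, the trace of (\ref{cond}) shows that every U$(N)$ configuration on $\Lambda$ has a gauge in which the mean of $N^{-1}\mathrm{Re}\,\mathrm{tr}\,U_\mu(r)$ exceeds $0.565$.

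More can be said about the model of Ref.~\cite{KS}, where $U_x=e^{i\alpha\sigma_2}$ and $U_y=e^{i\beta\sigma_3-2\pi i(m\phi_x+n\phi_y)}$. At any flux $\phi_x$, two layers give $t=2J/\pi$. At $\phi_x=0$, and more generally for any constant U(2) links, amplitudes $0<t_x,t_y\le J$ are attainable if and only if
\be
\left(\frac{J^2}{t_x^2}-1\right)\left(\frac{J^2}{t_y^2}-1\right)\ge\frac{2-W}{4},
\label{region}
\ee
where $W=\mathrm{tr}\,U_xU_yU_x^\dagger U_y^\dagger$ is the Wilson loop. Both statements are proved in Appendix D. For the above model the optimum is
\be
t=\frac{J}{\sqrt{1+|\sin\alpha\sin\beta|}}.
\ee
The parameters $\tan\alpha=0.28$ and $\beta=\pi/2$ give $t\approx0.89J$. The corresponding example in Ref.~\cite{KS} retains about $4\%$ of the bare amplitude along $x$, although it has the advantage of using global fields only.

\section{Conclusions}

We have shown that $N$ layers of a single component gas simulate every static U$(N)$ field on the square lattice, with an amplitude that does not deteriorate with $N$, the field or the lattice size. For each $N$, the best amplitude that can be guaranteed with $N$ layers lies between $0.565J$ and $0.655J$. Its exact value remains open. With unlimited layers, finding the best amplitude valid for all $N$ is equivalent to finding $C_2$.

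The results hold within the tight-binding model (\ref{lab}) and require addressing of individual wells. The upper bounds refer to the high-frequency limit. The sequences that approach $t_*$ are long, so the four-step sequence and the short U(2) sequences of Appendix D are the natural candidates for an experiment.

\section*{Appendix A}

Here we justify condition (\ref{cond}) by average Hamiltonian theory \cite{HW}. For a single particle, $H_{\rm lab}=-JA+h(s)$, where $A$ is the in-plane adjacency operator and $\|A\|\le4$.

\begin{lemma}
(i) If (\ref{cond}) holds, there is a pulse sequence satisfying (\ref{error}).

(ii) Suppose that for a sequence of periods $\tau\to0$ there are Hermitian controls $h_r(s)$ and encodings $V=\bigoplus_rV_r$ by frames, such that the propagator over one period obeys $\|\mathcal{U}V-Ve^{-i\tau H}\|=o(\tau)$. Then $t_x,t_y$ are attainable.
\end{lemma}

\begin{proof}
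(i) Complete each frame to a unitary $\tilde G_r=(G_r,G_r^\perp)$. If $M>N$, split every step into two halves, using $G_r^\perp$ in all columns in the first half and $-G_r^\perp$ in the second. Then $\langle\tilde G_{r+\mu}^\dagger\tilde G_r\rangle$ is block diagonal and its upper block is (\ref{cond}).

Write $\tilde G_j$ for the direct sum of these unitaries in step $j$. In this step set $h=0$ for the time $w_j\tau$ and then apply the pulse $\tilde G_{j+1}\tilde G_j^\dagger$. The last pulse is $\tilde G_1e^{i\tau\mathcal{M}}\tilde G_K^\dagger$, with $\mathcal{M}$ extended by zero. By Duhamel's formula, neglecting $J$ during the pulses changes $\mathcal{U}$ by at most $4J\tau_p$. After this change,
\[
\tilde G_1^\dagger\,\mathcal{U}\,\tilde G_1=e^{i\tau\mathcal{M}}e^{-iw_K\tau H_K}\cdots e^{-iw_1\tau H_1},
\]
where $H_j=-J\tilde G_j^\dagger A\tilde G_j$. The operator $\sum_jw_jH_j-\mathcal{M}$ preserves the encoded subspace and equals $H$ on it. For Hermitian $B_j$ the Trotter bound gives
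\begin{align*}
\Big\|\prod_je^{-iB_j}-e^{-i\sum_jB_j}\Big\|&\le\tfrac12\sum_{j<k}\|[B_j,B_k]\|\\
&\le\tfrac12\Big(\sum_j\|B_j\|\Big)^2 .
\end{align*}
Here $\sum_j\|B_j\|\le(4J+m_0)\tau$. The errors of successive cycles add, which proves (\ref{error}).

(ii) Let $R(s)=\bigoplus_rR_r(s)$ be the propagator of $h(s)$ alone, and put $G_r(s)=R_r(s)V_r$. The Dyson series gives
\[
V^\dagger R(\tau)^\dagger\mathcal{U}V=1+iJ\tau\bar A+O(\tau^2),
\]
with a remainder of norm at most $8J^2\tau^2$. The operator $\bar A$ has zero diagonal blocks, and its bond blocks are the time averages $\langle G_{r+\mu}^\dagger G_r\rangle$. By assumption the left side equals $Z(1-i\tau H)+o(\tau)$, where $Z=V^\dagger R(\tau)^\dagger V$ is a block diagonal contraction. The diagonal blocks give $Z=1+O(\tau)$. The bond blocks then give (\ref{cond}) up to $o(1)$. Since the set of averaged link configurations is closed, the claim follows.
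\end{proof}

\section*{Appendix B}

In this appendix $M=N$. For a unitary $R$ define
\be
Q(R)=\left(1+\tfrac12R\right)^{1/2}\left(1+\tfrac12R^\dagger\right)^{-1/2}=\sum_{k\in\mathbb{Z}}q_kR^k .
\tag{B.1}
\ee
The matrix $Q(R)$ is unitary and commutes with $R$. The series converges absolutely and has real coefficients, with
\begin{align*}
q_0&=\sum_{j\ge0}\binom{1/2}{j}\binom{-1/2}{j}4^{-j},\\
q_1&=\sum_{j\ge0}\binom{1/2}{j+1}\binom{-1/2}{j}2^{-2j-1}.
\end{align*}
All terms of $q_1$ are positive. In $q_0$ the product of the binomial coefficients has modulus at most $5/256$ for $j\ge3$. Hence
\begin{align*}
q_0&\ge1-\tfrac1{16}-\tfrac3{1024}-\tfrac5{12288}>0.9341,\\
q_1&\ge\tfrac14+\tfrac1{128}+\tfrac3{4096}>0.2585,
\end{align*}
and
\be
t_*:=\tfrac12\left(q_0^2+q_1\right)>0.565 .
\tag{B.2}
\ee
We now propagate a product measure by a local measure-preserving map, an idea familiar from Burke's theorem for queues \cite{Burke}.

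\begin{lemma}
For every $\mathrm{U}(N)$ field on $\Lambda$, the amplitude $t=t_*J$ is attainable with $N$ layers.
\end{lemma}

\begin{proof}
{\it The gate.} For $b,g\in\mathrm{U}(N)$ set
\[
\Gamma(b,g)=(f,b')=(bQ,\,gQ),\qquad Q=Q(b^\dagger g).
\]
Let $b$ and $g$ be independent and Haar distributed. Then so are $b$ and $R=b^\dagger g$. Given $R$, the matrix $f=bQ(R)$ is Haar distributed, so $f$ and $R$ are independent. Since $Q$ commutes with $R$, we have $b'=fR$. Hence $f$ and $b'$ are independent and Haar distributed.

Invariance under $R\to e^{i\theta}R$ gives $\E R^k=0$ for $k\ne0$. Using $f^\dagger g=Q^\dagger R$ and $b'^\dagger g=Q^\dagger$, we obtain
\be
\E[f\,|\,b]=q_0b,\quad\E[f^\dagger g]=q_11,\quad\E[b'^\dagger g]=q_01.
\tag{B.3}
\ee

{\it One diagonal.} Let $b_{-1},g_0,\dots,g_\ell$ be independent and Haar distributed, and define
\[
(f_i,b_i)=\Gamma(b_{i-1},g_i),\qquad i=0,\dots,\ell .
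\]
By induction on $i$, the matrices $f_0,\dots,f_i,b_i,g_{i+1},\dots,g_\ell$ are independent and Haar distributed. In particular this holds for $f_1,\dots,f_\ell$.

Let $i\ge1$. The matrix $b_{i-1}$ is a function of $b_{-1},g_0,\dots,g_{i-1}$, and $g_i$ is independent of these. The conditional mean of $f_i$ given these variables is thus $q_0b_{i-1}$. With (B.3) we find
\be
\begin{split}
\E[f_i^\dagger g_i]&=q_11,\\
\E[f_i^\dagger g_{i-1}]&=q_0\,\E[b_{i-1}^\dagger g_{i-1}]=q_0^21 .
\end{split}
\tag{B.4}
\ee

{\it The lattice.} Let $r_i=r_0+i(\hat x-\hat y)$, $i=0,\dots,\ell$, be consecutive sites of a diagonal, carrying independent Haar frames. On the next diagonal take
\[
r_i'=r_i+\hat y=r_{i-1}+\hat x,\qquad i=1,\dots,\ell .
\]
The path $r_0,r_1',r_1,\dots,r_\ell',r_\ell$ has no loops. There are therefore fixed unitaries $S_r$ on its sites such that $U_\mu(r)=S_{r+\mu}^\dagger S_r$ on all its bonds. Apply the previous step to $g_i=G_{r_i}S_{r_i}^\dagger$, with a fresh $b_{-1}$, and set $G_{r_i'}=f_iS_{r_i'}$. Multiplication by fixed unitaries preserves independence and the Haar measure, so the new frames are again independent and Haar distributed. By (B.4),
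\[
\E[G_{r+\hat x}^\dagger G_r]=q_0^2U_x(r),\qquad\E[G_{r+\hat y}^\dagger G_r]=q_1U_y(r)
\]
on the bonds of the path.

Iteration fills a triangle, and each bond of the triangle belongs to exactly one such path. We choose the triangle large enough to contain $\Lambda$, with identity links outside $\Lambda$. Exchanging the roles of $x$ and $y$ gives a second distribution of frames. The equal mixture of the two satisfies (\ref{cond}) with $t=t_*J$.
\end{proof}

\begin{lemma}
For $t<t_*J$ the number of steps can be bounded independently of $\Lambda$ and of the field.
\end{lemma}

\begin{proof}
Tile the plane with $L\times L$ blocks shifted by $(o,o)$, where $o=0,\dots,L-1$. Every bond lies inside a block for $L-1$ of these tilings. In each block, Lemma 2 and Carath\'eodory's theorem give a sequence with at most $D=4N^2L^2$ steps. Round its weights to multiples of $1/K_0$, keeping their sum equal to one. This changes each link by at most $\delta=D/K_0$ in norm, and all blocks can now run in parallel in $K_0$ equal steps.

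Repeat the sequence with the signs of the frames reversed on a checkerboard of blocks. This cancels the bonds between blocks. After averaging over $o$, the links are
\[
(1-1/L)\,t_*U_\mu(r)+E_\mu(r),\qquad\|E_\mu(r)\|\le\delta .
\]
Every square matrix of norm at most one is the mean of two unitaries. Two sequences of the form (\ref{four}) therefore produce the links $-E_\mu(r)/(2\delta)$. Mixing them in with the weight $2\delta/(1+2\delta)$ removes the error. We obtain
\[
\frac tJ=\frac{(1-1/L)\,t_*}{1+2\delta}
\]
in $2LK_0+8$ steps. This tends to $t_*$ if we let first $K_0$ and then $L$ grow. Two further steps with cancelling links lower the amplitude to any smaller value.
\end{proof}

\section*{Appendix C}

We use two published facts. First, $C_2$ is unchanged if only pairs of unitary matrices are tested, and the constant $c=C_2$ is admissible for every pair (Sec.~2 of Ref.~\cite{DM}). Second, the Hofstadter operator with unit hopping and flux $2/5$ has norm $(3+\sqrt5)/2$ (Example 7.3 of Ref.~\cite{GS}). Part (i) below is a lattice form of the bound on dilation constants in Ref.~\cite{GS}.

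For any sequence we write $\mathbf{G}_r=\bigoplus_j\sqrt{w_j}\,G_r^{(j)}$ for the isometry from $\mathbb{C}^N$ to $\mathbb{C}^{MK}$ obtained by stacking the frames. Then (\ref{cond}) reads $\mathbf{G}_{r+\mu}^\dagger\mathbf{G}_r=(t_\mu/J)U_\mu(r)$.

\begin{lemma}
(i) For the uniform flux $2/5$ times the $N\times N$ identity on an $L\times L$ lattice, every attainable $t$ obeys $(1-1/L)\,t\le(3+\sqrt5)J/8$.

(ii) For every field, $t=(1-1/L)J/C_2$ is attainable with $M=NL^2$.

(iii) If $t$ is attainable for all $N$, all $\Lambda$ and all constant links, then $t\le J/C_2$.
\end{lemma}

\begin{proof}
(i) Let $A_U$ be the hopping operator with the links $U_\mu(r)$ and unit amplitude. It is a compression of $N$ copies of the Hofstadter operator, so $\|A_U\|\le(3+\sqrt5)/2$. For a basis $e_a$ of $\mathbb{C}^{MK}$, orthonormal, put $\varphi_a(r)=\mathbf{G}_r^\dagger e_a$. Then $\sum_a\|\varphi_a\|^2=NL^2$, and
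\begin{align*}
\sum_a\langle\varphi_a|A_U|\varphi_a\rangle&=2\,\mathrm{Re}\sum_{r,\mu}\mathrm{tr}\left[U_\mu(r)\mathbf{G}_r^\dagger\mathbf{G}_{r+\mu}\right]\\
&=4NL(L-1)\,t/J .
\end{align*}
The left side is at most $\|A_U\|NL^2$.

(ii) Close an $L\times L$ block into a torus with identity links. Let $\iota_r$ embed $\mathbb{C}^N$ at site $r$ of the torus. Define unitaries $u,v$ by $u\iota_r=\iota_{r+\hat x}U_x(r)$ and $v\iota_r=\iota_{r+\hat y}U_y(r)$, and write them as $u=C_2V^\dagger XV$, $v=C_2V^\dagger YV$. Put $G_r=X^{-m}Y^{-n}V\iota_r$. Since $X$ and $Y$ commute,
\[
G_{r+\hat x}^\dagger G_r=\iota_{r+\hat x}^\dagger V^\dagger XV\iota_r=U_x(r)/C_2
\]
inside the block, and likewise along $y$. The ranges of the $G_r$ span at most $NL^2$ dimensions, so these frames fit into $NL^2$ layers. The shifted tilings and sign reversals of Lemma 3 give the factor $1-1/L$.

(iii) Take constant links $u,v$ on an $L\times L$ lattice. Let $X,Y$ be the unit translations on $\ell^2(\mathbb{Z}^2)\otimes\mathbb{C}^{MK}$, and define the isometry $V=L^{-1}\sum_{r\in\Lambda}|r\rangle\otimes\mathbf{G}_r$. Then
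\[
V^\dagger XV=\Big(1-\frac1L\Big)\frac tJ\,u,\qquad V^\dagger YV=\Big(1-\frac1L\Big)\frac tJ\,v .
\]
As $u,v$ are arbitrary, $C_2\le J/[(1-1/L)t]$. Now let $L\to\infty$.
\end{proof}

\section*{Appendix D}

Part (i) of the next lemma combines the half-angle construction of Ref.~\cite{DM} with the staircase geometry of Halsey's states \cite{Halsey}. The decomposition in part (ii) is the one used by Busch for joint measurements of spin components \cite{Busch}. The worst case $t=J/\sqrt2$ of (ii) agrees with the sharp bound for $2\times2$ matrices in Ref.~\cite{DM}.

\begin{lemma}
(i) For $U_x=u$ and $U_y=e^{-2\pi i(m\phi_x+n\phi_y)}v$ with $u,v\in\mathrm{U}(N)$, the amplitude $t=2J/\pi$ is attainable with $M=N$.

(ii) For constant $\mathrm{U}(2)$ links on a lattice containing a plaquette, (\ref{region}) is necessary for any $M$. It is sufficient with $M=2$ and at most four steps.
\end{lemma}

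\begin{proof}
(i) A gauge transformation makes $\phi_y=\phi_x$, so that $U_y=v_k$ depends only on $k=m+n$. For a uniformly distributed angle $\theta$, let $P_k$ be the principal square root of $e^{i\theta}u^\dagger v_k$. On each eigenspace of $u^\dagger v_k$ the phase of $P_k$ is uniform on $(-\pi/2,\pi/2]$. Hence $\E P_k=\E P_k^\dagger=(2/\pi)1$. Choose unitaries $F_k$ with $F_{k+1}^\dagger F_k=uP_k$, and put $G_r=e^{in\theta}F_{m+n}$. The resulting links are $uP_k$ along $x$ and $e^{-i\theta}uP_k=v_kP_k^\dagger$ along $y$. Averaging proves the claim.

(ii) Put $x=t_x/J$ and $y=t_y/J$. Constant scalar phases can be gauged away, so let $U_x=a_0+i\vect a\cdot\boldsymbol\sigma$ and $U_y=b_0+i\vect b\cdot\boldsymbol\sigma$ belong to SU(2). Then
\[
\|[U_x,U_y]\|^2=4|\vect a\times\vect b|^2=2-W .
\]

{\it Necessity.} Label the sites $r$, $r+\hat x$, $r+\hat y$, $r+\hat x+\hat y$ by $0,1,2,3$, and let $\Pi=1-\mathbf{G}_1\mathbf{G}_1^\dagger$. We have
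\[
\mathbf{G}_3^\dagger\mathbf{G}_0=xy\,U_yU_x+\mathbf{G}_3^\dagger\Pi\,\mathbf{G}_0,
\]
with $\|\Pi\mathbf{G}_0\|^2=1-x^2$ and $\|\Pi\mathbf{G}_3\|^2=1-y^2$. The path through site 2 gives the same estimate with $U_xU_y$. Subtracting the two,
\[
xy\,\|[U_x,U_y]\|\le2\sqrt{(1-x^2)(1-y^2)},
\]
which is (\ref{region}).

{\it Sufficiency.} Set $\rho_x=(1-x^2a_0^2)^{1/2}$ and $\vect p=x\vect a/\rho_x$, and similarly $\rho_y=(1-y^2b_0^2)^{1/2}$ and $\vect q=y\vect b/\rho_y$. If a denominator vanishes, we take the vector to be zero and the next inequality is trivial. Otherwise $1-|\vect p|^2=(1-x^2)/\rho_x^2$, likewise for $\vect q$, and (\ref{region}) becomes
\[
|\vect p\times\vect q|^2\le(1-|\vect p|^2)(1-|\vect q|^2).
\]
This means $|\vect p|^2+|\vect q|^2\le1+(\vect p\cdot\vect q)^2$. Since $|\vect p|,|\vect q|\le1$, squaring twice shows that it is equivalent to $|\vect p+\vect q|+|\vect p-\vect q|\le2$.

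Write $\vect p\pm\vect q=2w_\pm\vect n_\pm$ with unit vectors $\vect n_\pm$ and $w_\pm\ge0$, so that $w_++w_-\le1$. Use with the weights $w_\pm$ the commuting unitaries
\[
X_\pm=xa_0+i\rho_x\vect n_\pm\cdot\boldsymbol\sigma,\qquad Y_\pm=yb_0\pm i\rho_y\vect n_\pm\cdot\boldsymbol\sigma .
\]
Divide any remaining weight equally between $(X_+,Y_+)$ and $(X_+^\dagger,Y_+^\dagger)$. Then $\langle X\rangle=xU_x$ and $\langle Y\rangle=yU_y$, and the frames $G_r=X^{-m}Y^{-n}$ satisfy (\ref{cond}).
\end{proof}

\section*{Appendix E}

We use a weighted projective 2-design of the type constructed in Ref.~\cite{RS}. Let $p\ge M$ be an odd prime, $\omega=e^{2\pi i/p}$, and let $F$ be the $M\times M$ Fourier matrix. Take $\Omega=1$ with the weight $1/(M+1)$. Share the remaining weight equally among the matrices
\[
\Omega_{jk}=F\,\mathrm{diag}\big(\omega^{jl+kl^2}\big)_{l=1}^M,\qquad j,k\in\mathbb{Z}_p .
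\]

\begin{lemma}
If every step is repeated with the frames $\Omega G_r$, the averaged contact interaction is (\ref{hubbard}).
\end{lemma}

\begin{proof}
For two atoms in one column the interaction is $\gamma\Delta$, where $\Delta=\sum_l|ll\rangle\langle ll|$. Let $S$ exchange the two atoms. The congruences $l_1+l_2\equiv l_3+l_4$ and $l_1^2+l_2^2\equiv l_3^2+l_4^2$ modulo $p$ force $\{l_1,l_2\}=\{l_3,l_4\}$. For each $l$, the mean of $(\Omega_{jk}^\dagger|l\rangle\langle l|\Omega_{jk})^{\otimes2}$ over $j,k$ is therefore $(1+S-\Delta)/M^2$. Summing over $l$ and including $\Omega=1$, we get
\[
\big\langle\Omega^{\dagger\otimes2}\Delta\,\Omega^{\otimes2}\big\rangle=\frac{(1+S-\Delta)+\Delta}{M+1}=\frac{1+S}{M+1}.
\]
This operator commutes with $\tilde G_r^{\otimes2}$ and preserves the encoded subspace. For bosons $S=1$, so each pair in a column has the energy $2\gamma/(M+1)$, which gives (\ref{hubbard}).
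\end{proof}

The proof of Lemma 1(i) also applies in the sector with a fixed number $P$ of bosons. In (\ref{error}) one then replaces $4J$ by $4JP+|\gamma|P^2/2$ and $m_0$ by $Pm_0$.

\end{document}
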